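\documentclass[10pt,draftclsnofoot,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{cite}

\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\mh}{\hat{m}}
\newcommand{\MAC}{\mathrm{MAC}}
\DeclareMathOperator{\E}{\mathsf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Sliding-Window Superposition Coding:\\A Short Proof by Delayed Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the theorems of Wang, Kim, Chen, Park, and \c{S}a\c{s}o\u{g}lu that sliding-window superposition coding achieves the maximum likelihood decoding region and the Han--Kobayashi inner bound of the two-user interference channel. Both theorems are obtained exactly, with the original numbers of layers and the original decoding orders, from one extremal argument: an input that is short of rate is decoded later, and if it is still short when it can wait no longer, then a multiple access inequality is violated. No geometry of the dominant face is needed. Two independent complements are included. A binary example shows that rate splitting alone is insufficient, and a pigeonhole argument covers any number of senders and receivers when the number of layers is allowed to grow.
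\end{abstract}

\section{Introduction}

Interference limits the throughput of dense wireless networks, and the coding schemes that cope with it best are expensive to decode. For the two-user interference channel, the Han--Kobayashi inner bound~\cite{HK} and the optimal rate region of a random code ensemble~\cite{BEK} are both established by \emph{simultaneous decoding}, which searches several codebooks at once. A practical receiver would rather search one codebook at a time and cancel what it has found.

With a single receiver, nothing is lost in this way. Rimoldi and Urbanke~\cite{RU} and Grant, Rimoldi, Urbanke, and Whiting~\cite{GRUW} reduced a $K$-user multiple access channel to at most $2K-1$ point-to-point channels by \emph{rate splitting}, and Rimoldi~\cite{Rimoldi} gave a version based on switching between codewords. With two receivers, Fawzi and Savov~\cite{FS} observed that a split tuned to one receiver may not suit the other, and asked whether successive decoding can reach the Han--Kobayashi bound. Wang and \c{S}a\c{s}o\u{g}lu~\cite{WS} reached it with recursively aligned polar codes. Wang, Kim, Chen, Park, and \c{S}a\c{s}o\u{g}lu~\cite{SWSC}, following~\cite{WSK}, reached it with ordinary point-to-point codes. Their \emph{sliding-window superposition coding} (SWSC) spreads a codeword diagonally over signal layers and blocks, and three layers suffice.

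The proof in~\cite{SWSC} locates the target rates on the dominant face of each multiple access region. For three users this face is a hexagon. It is cut into two triangles and a trapezoid, and each piece is parametrized by an explicit combination of corner points. The splits required by the two receivers are then merged through a degradedness argument and the functional representation lemma. Another route, given in~\cite{Wang}, schedules the messages in two dimensions.

In this paper, we prove the main results of~\cite{SWSC}, Theorems~2 and~3 there, without computing any corner point. Each input is given a decoding time. Delaying an input cannot raise the rate of any other input, and the rates of the inputs decoded last add up to the right side of a multiple access inequality. These two facts show that the latest times at which no delayed input exceeds its target rate meet every target (Lemma~\ref{lem:delay}). The argument is the same for any number of inputs. Two inputs give the maximum likelihood decoding region, three give the Han--Kobayashi bound, and the two receivers are reconciled by sorting two numbers.

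The coding scheme, the erasure layers, and the idea of nesting the two receivers' splits are taken from~\cite{SWSC}. The statement of Lemma~\ref{lem:delay}, with its nested arrangement of layers, is essentially that of~\cite{GRUW}. Our contribution is its proof and the resulting derivation. The extremal step is a familiar device for monotone systems, in the spirit of the ascending salary process of Kelso and Crawford~\cite{KC}. Apart from elementary information identities, we import only the joint typicality lemma and the formula of~\cite{BEK} for the maximum likelihood decoding region.

Section~\ref{sec:setup} defines the rate regions and Section~\ref{sec:layers} treats layer splitting. Sections~\ref{sec:swsc} and~\ref{sec:hk} derive the two main theorems. Sections~\ref{sec:rs} and~\ref{sec:networks} contain the two complements, on which nothing else depends, and Section~\ref{sec:rmk} concludes. Our notation follows~\cite{EK}. We write $[K]=\{1,\ldots,K\}$ and $Z_\Sc=(Z_k\colon k\in\Sc)$, and we identify a set of random variables with the tuple of its elements. Alphabets are finite and logarithms are binary.

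\section{Interference Channels and Rate Regions}
\label{sec:setup}

In the two-user interference channel $p(y_1,y_2|x,w)$, sender~1 controls $X$, sender~2 controls $W$, and receiver~$l$ wishes to recover the message of sender~$l$ from $Y_l$. We say that a scheme \emph{achieves} a region if, for every rate tuple $R$ in the region and every $\epsilon\in(0,1)$, it communicates at rates $(1-\epsilon)R$ with arbitrarily small average probability of error.

For independent inputs $Z_1,\ldots,Z_K$ and an output $Y$, let $\Rr_\MAC(Z_1,\ldots,Z_K;Y)$ be the set of nonnegative tuples $(R_1,\ldots,R_K)$ such that
\begin{equation}
\label{eq:mac}
\sum_{k\in\Sc}R_k\le I(Z_\Sc;Y|Z_{\Sc^c})\quad\text{for all }\Sc\subseteq[K].
\end{equation}
Channel inputs that are not listed are regarded as noise. Two regions are built from these.

\begin{itemize}
\item \emph{Maximum likelihood decoding (MLD).} Fix $p=p(x)p(w)$. Let $\Rr_{l,\mathrm{SD}}=\Rr_\MAC(X,W;Y_l)$, and let $\Rr_{1,\mathrm{IAN}}$ and $\Rr_{2,\mathrm{IAN}}$ be the sets of nonnegative pairs with $R_1\le I(X;Y_1)$ and with $R_2\le I(W;Y_2)$, respectively. The MLD region $\Rr^*(p)$ is the closure of the set of rate pairs at which codebooks drawn i.i.d.\ from $p$ have vanishing expected error probability under optimal decoding. By~\cite{BEK},
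\begin{equation}
\label{eq:mld}
\Rr^*(p)=(\Rr_{1,\mathrm{IAN}}\cup\Rr_{1,\mathrm{SD}})\cap(\Rr_{2,\mathrm{IAN}}\cup\Rr_{2,\mathrm{SD}}).
\end{equation}

\item \emph{Han--Kobayashi coding.} Let $p$ consist of a pmf $p(s)p(t)p(u)p(v)$ and functions $x(s,t)$ and $w(u,v)$. The inputs $S,T,U,V$ have rates $R_{10},R_{11},R_{20},R_{22}$. Define the sets of nonnegative quadruples
\begin{align*}
\Rr_{1,\MAC}(p)&=\{(R_{10},R_{11},R_{20})\in\Rr_\MAC(S,T,U;Y_1)\},\\
\Rr_{2,\MAC}(p)&=\{(R_{10},R_{20},R_{22})\in\Rr_\MAC(S,U,V;Y_2)\}.
\end{align*}
The Han--Kobayashi inner bound consists of the pairs $(R_{10}+R_{11},R_{20}+R_{22})$ obtained from $\Rr_{1,\MAC}(p)\cap\Rr_{2,\MAC}(p)$ for some $p$.
\end{itemize}

\section{Layer Splitting}
\label{sec:layers}

\subsection{Layers and Layer Orders}

To \emph{split} an input is to write it as a function of independent random variables, its \emph{layers}. The layers of different inputs are independent. We write $p'\simeq p$ for a choice of splits under which the inputs have the distribution $p$. A \emph{layer order} $\lambda$ lists the layers of the inputs that a receiver decodes, with the layers of each input appearing by increasing index. It gives input $k$ the rate
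\begin{equation}
\label{eq:rate}
r_k(\lambda)=\sum_{A\text{ a layer of }Z_k}I(A;Y\,|\,\text{layers before $A$ in }\lambda).
\end{equation}
Let $\Rr_l(p',\lambda)$ be the set of nonnegative rate tuples with $R_k\le r_k(\lambda)$ for every listed input, where $Y=Y_l$.

We use repeatedly that
\begin{equation}
\label{eq:mono}
I(A;Y|B)=I(A;Y,B)\le I(A;Y,B,C)=I(A;Y|B,C)
\end{equation}
when $A$ is independent of $(B,C)$. For example, take any list of distinct layers. Let $\Ac$ be a set of listed layers, and let $\Cc$ be a set of layers that is disjoint from $\Ac$ and contains all the other listed ones. Adding $\Cc$ to each conditioning and applying the chain rule gives
\begin{equation}
\label{eq:sum}
\sum_{A\in\Ac}I(A;Y\,|\,\text{layers before }A)\le I(\Ac;Y|\Cc).
\end{equation}
When $\Ac$ consists of the layers of $Z_\Sc$ and $\Cc$ of the layers of $Z_{\Sc^c}$, this is~\eqref{eq:mac}. Thus \emph{the rates of a layer order always lie in the multiple access region of the listed inputs.} This is the easy inclusion in both main theorems.

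\subsection{Erasure Splits and Decoding Times}

Let $\pi$ be a pmf on $[N]$. The \emph{erasure split} of an input $Z$ with weights $\pi$ has $N$ independent layers. Layer $i$ is a fresh sample from $p(z)$ with probability $\pi_i/(\pi_i+\cdots+\pi_N)$, where $0/0=1$, and is an erasure symbol otherwise. The input equals the first unerased layer, which we call \emph{active}. Then $Z\sim p(z)$, and layer $i$ is active with probability $\pi_i$.

With such splits, only the active layers contribute to~\eqref{eq:rate}. Write
\[
g_k(\Bc)=I(Z_k;Y|Z_\Bc),\qquad \Bc\subseteq[K]\setminus\{k\}.
\]
By~\eqref{eq:mono}, $g_k$ is nondecreasing in $\Bc$. The following lemma is proved in Appendix~\ref{app:active}.

\begin{lemma}
\label{lem:active}
Let $Z_1,\ldots,Z_K$ have erasure splits. Let $\Pc$ consist of an initial segment of the layers of each input, let $A$ be the first layer of $Z_k$ outside $\Pc$, and let $\Bc$ be the random set of indices $j\ne k$ such that the active layer of $Z_j$ is in $\Pc$. Then
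\[
I(A;Y|\Pc)=\E\bigl[\mathbf{1}\{A\text{ is active}\}\,g_k(\Bc)\bigr].
\]
Summing over the layers of $Z_k$ therefore gives
\begin{equation}
\label{eq:active}
r_k(\lambda)=\E\,g_k\bigl(\{j\colon\text{the active layer of $Z_j$ precedes that of $Z_k$ in $\lambda$}\}\bigr).
\end{equation}
\end{lemma}

So a receiver only has to choose, independently for each input, a random time at which that input is decoded. The \emph{slots} of input $k$ are the odd multiples of $2^{-k}$ in $(0,1)$; see Table~\ref{tab:slots}. Given $\theta_k\in[2^{-k},1-2^{-k}]$, round $\theta_k$ at random to a neighboring slot $\tau_k$ of input $k$ so that $\E\tau_k=\theta_k$. Thus $\tau_k$ is constant or is supported on two consecutive slots of input $k$. With $\tau_1,\ldots,\tau_K$ independent, put
\[
r_k(\theta)=\E\,g_k(\{j\colon\tau_j<\tau_k\}).
\]

\begin{table}[t]
\centering
\begin{tabular}{cccccccc}
slot & $1/8$ & $1/4$ & $3/8$ & $1/2$ & $5/8$ & $3/4$ & $7/8$\\
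\hline
$(Z_1,Z_2)=(W,X)$ & & $X$ & & $W$ & & $X$ & \\
$(Z_1,Z_2,Z_3)=(U,T,S)$ & $S$ & $T$ & $S$ & $U$ & $S$ & $T$ & $S$\\
\hline\\
\end{tabular}
\caption{The slots for two and for three inputs.}
\label{tab:slots}
\end{table}

\begin{lemma}[Delay lemma]
\label{lem:delay}
For every $R\in\Rr_\MAC(Z_1,\ldots,Z_K;Y)$, there is a $\theta$ such that $r_k(\theta)\ge R_k$ for all $k\in[K]$.
\end{lemma}

The idea is to delay every input as far as possible without letting a delayed input exceed its target. An input that is still short must then be in its last slot, and together with the inputs behind it, it violates~\eqref{eq:mac}. Appendix~\ref{app:delay} gives the proof.

\subsection{Rate Splitting with Two Receivers}
\label{sec:rs}

In rate splitting, $X$ and $W$ have $s$ and $t$ layers, and each layer $A$ carries its own message part of rate $\rho(A)\ge0$. Receiver~$l$ decodes along a list $d_l$ that contains, in any order, all layers of its own sender and some layers of the other. This requires
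\begin{equation}
\label{eq:rs}
\rho(A)\le I(A;Y_l\,|\,\text{layers before $A$ in }d_l)\quad\text{whenever $A$ is in $d_l$}.
\end{equation}
Let $\Rr_{\mathrm{RS}}(p',s,t,d_1,d_2)$ be the set of resulting pairs of total rates. It is shown in~\cite[Theorem~1]{SWSC} that these regions need not exhaust $\Rr^*(p)$, by applying the entropy power inequality to a Gaussian channel one layer at a time. On the following binary channel, the same layer-by-layer reasoning needs only the chain rule and also bounds the gap; see Appendix~\ref{app:rs}.

\begin{theorem}
\label{thm:rs}
Let $X,W,G$ be independent uniform bits, $Y_1=X\oplus W$, and $Y_2=(G,X\oplus GW)$. Then $(1/2,1/2)\in\Rr^*(p)$. For all $p'\simeq p$ and all $s,t,d_1,d_2$, every pair in $\Rr_{\mathrm{RS}}(p',s,t,d_1,d_2)$ lies in $\Rr^*(p)$ and satisfies
\[
\min\{R_1,R_2\}\le\tfrac12-\tfrac14\,3^{-(s+t)}.
\]
In particular, $\bigcup_{p'\simeq p}\Rr_{\mathrm{RS}}(p',s,t,d_1,d_2)\subsetneq\Rr^*(p)$.
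\end{theorem}

\section{Sliding-Window Superposition Coding}
\label{sec:swsc}

\subsection{Encoding and Decoding}

Communication takes place over $b$ blocks of length $n$. In each block, each layer carries either one message or a fixed dummy, using a codebook drawn i.i.d.\ from the pmf of that layer. All codebooks are independent, and no message is carried twice in the same block. The inputs are formed from their layers symbol by symbol. The standard point-to-point analysis gives the following; see Appendix~\ref{app:error}.

\begin{lemma}
\label{lem:error}
Suppose that a receiver with output $Y$ decodes messages one at a time in a fixed order, and that each of them has rate zero or rate less than $\sum_{i=1}^d I(A_i;Y|\Pc_i)$. Here $A_1,\ldots,A_d$ are the layers that carry the message, and $\Pc_i$ is a set of layers that, in the block of $A_i$, carry dummies or previously decoded messages. Then the expected probability of error tends to zero as $n\to\infty$.
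\end{lemma}

In the SWSC scheme of~\cite{SWSC}, one \emph{diagonal} input, say $X$, has three layers. Its message $m_1(j)$, $j\in[b-2]$, is carried by $X_3$ in block $j$, by $X_2$ in block $j+1$, and by $X_1$ in block $j+2$, as in Table~\ref{tab:swsc}. Every other layer carries a new message in each block.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
block & $1$ & $2$ & $3$ & $\cdots$ & $b-1$ & $b$\\
\hline
$X_1$ & $*$ & $*$ & $m_1(1)$ & $\cdots$ & $m_1(b-3)$ & $m_1(b-2)$\\
$X_2$ & $*$ & $m_1(1)$ & $m_1(2)$ & $\cdots$ & $m_1(b-2)$ & $*$\\
$X_3$ & $m_1(1)$ & $m_1(2)$ & $m_1(3)$ & $\cdots$ & $*$ & $*$\\
$W$ & $m_2(1)$ & $m_2(2)$ & $m_2(3)$ & $\cdots$ & $m_2(b-1)$ & $m_2(b)$\\
\hline\\
\end{tabular}
\caption{Message schedule. Dummies are marked by $*$.}
\label{tab:swsc}
\end{table}

One rule realizes every layer order $\lambda$. Assign to the listed layers numbers $c_A\in(-1/2,5/2)$ that increase along $\lambda$, with $c_{X_i}=i-1$ if $X$ is listed. Decode the message that $A$ carries in block $j$ at time $j+c_A$, breaking ties arbitrarily. This is consistent, since all three layers that carry $m_1(j)$ give it the time $j+2$. The steps with times in $[j-1/2,j+1/2)$ involve only blocks $j-2,j-1,j$, and are performed at the end of block $j$, or of block $b$ if $j>b$.

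Within each block, the layers now become known in the order $\lambda$. By Lemma~\ref{lem:error}, each message can have any rate below the sum of the terms in~\eqref{eq:rate} that belong to its layers. If a nondiagonal input has several layers but only one receiver decodes it, its rate can be divided among the layers to suit that receiver. The dummies cost a fraction $2/b$ of one rate, which vanishes as $b\to\infty$. We have shown the following.

\begin{proposition}
\label{pro:swsc}
If every input listed in both $\lambda_1$ and $\lambda_2$ is diagonal or unsplit, then SWSC achieves $\Rr_1(p',\lambda_1)\cap\Rr_2(p',\lambda_2)$.
\end{proposition}

\subsection{The MLD Region}
\label{sec:mld}

Let $X$ be diagonal and $W$ unsplit. We use four layer orders, shown here with the steps performed at the end of block $j$:
\begin{align*}
\mathsf{a}&\colon X_1\to W\to X_2\to X_3, & &\mh_1(j-2)\to\mh_2(j),\\
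\mathsf{b}&\colon X_1\to X_2\to W\to X_3, & &\mh_1(j-2)\to\mh_2(j-1),\\
\mathsf{x}&\colon X_1\to X_2\to X_3, & &\mh_1(j-2),\\
\mathsf{w}&\colon W, & &\mh_2(j).
\end{align*}
The five pairs of orders in~\cite[Theorem~2]{SWSC} form the set
\[
\Lambda=\{(\mathsf{a},\mathsf{b}),(\mathsf{b},\mathsf{a}),(\mathsf{a},\mathsf{w}),(\mathsf{x},\mathsf{a}),(\mathsf{x},\mathsf{w})\}.
\]
By~\eqref{eq:sum}, each of them gives a subset of~\eqref{eq:mld}.

Conversely, let $R\in\Rr_{1,\mathrm{SD}}\cap\Rr_{2,\mathrm{SD}}$, and apply Lemma~\ref{lem:delay} at each receiver with $(Z_1,Z_2)=(W,X)$. Receiver~$l$ meets both targets if $X$ is decoded before $W$ with some probability $\alpha_l$, and after $W$ otherwise. Let $\alpha_-\le\alpha_+$ be these two numbers in increasing order, and give $X$ the erasure split with weights
\begin{equation}
\label{eq:cuts}
(\alpha_-,\ \alpha_+-\alpha_-,\ 1-\alpha_+).
\end{equation}
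The active layer of $X$ precedes $W$ with probability $\alpha_-$ under order $\mathsf{a}$, and with probability $\alpha_+$ under order $\mathsf{b}$. By~\eqref{eq:active}, the receiver with $\alpha_-$ meets its targets with $\mathsf{a}$, and the other one with $\mathsf{b}$.

At any other point of~\eqref{eq:mld}, some receiver~$l$ has $R\in\Rr_{l,\mathrm{IAN}}$. It uses $\mathsf{x}$ if $l=1$ and $\mathsf{w}$ if $l=2$, which gives it the rate $I(X;Y_1)$ or $I(W;Y_2)$ under every split. If the other receiver has to decode both inputs, it chooses $\alpha_-=\alpha_+$ by Lemma~\ref{lem:delay} and uses $\mathsf{a}$. This proves the first main theorem.

\begin{theorem}[{\cite[Theorem~2]{SWSC}}]
\label{thm:mld}
With three layers for $X$ and one for $W$,
\[
\Rr^*(p)=\bigcup_{p'\simeq p}\ \bigcup_{(\lambda_1,\lambda_2)\in\Lambda}\bigl[\Rr_1(p',\lambda_1)\cap\Rr_2(p',\lambda_2)\bigr].
\]
Hence SWSC achieves $\Rr^*(p)$.
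\end{theorem}

\section{Han--Kobayashi Inner Bound}
\label{sec:hk}

Now let $S$ be diagonal, let $U$ be unsplit, and let $T$ and $V$ have two layers each. Receiver~1 uses one of the patterns
\begin{equation}
\label{eq:patterns}
\begin{gathered}
S'\to T_1\to S''\to U\to T_2,\\
T_1\to U\to S'\to T_2\to S'',\\
T_1\to S'\to U\to S''\to T_2.
\end{gathered}
\end{equation}
Taking $(S',S'')=(S_1,\,S_2\to S_3)$ gives layer orders $1,2,3$, and taking $(S',S'')=(S_1\to S_2,\,S_3)$ gives layer orders $4,5,6$. Replacing $T$ by $V$ gives the orders $7,\ldots,12$ of receiver~2. These are the twelve orders of~\cite{SWSC}. By~\eqref{eq:sum}, each of them gives a subset of the corresponding $\Rr_{l,\MAC}(p)$.

Conversely, take a point of $\Rr_{1,\MAC}(p)\cap\Rr_{2,\MAC}(p)$ and apply Lemma~\ref{lem:delay} at receiver~1 with $(Z_1,Z_2,Z_3)=(U,T,S)$. The input $S$ uses two consecutive slots out of its four, one of them possibly with probability zero. By Table~\ref{tab:slots}, the three choices are exactly the patterns~\eqref{eq:patterns}. Let $\alpha_1$ and $\beta_1$ be the probabilities that $S$ and $T$ take their earlier slots. At receiver~2, the inputs $(U,V,S)$ likewise give a pattern and probabilities $\alpha_2$ and $\beta_2$.

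Give $T$, $V$, and $S$ the erasure splits with weights $(\beta_1,1-\beta_1)$, $(\beta_2,1-\beta_2)$, and~\eqref{eq:cuts}, respectively. The receiver with $\alpha_-$ takes $S'=S_1$, and the other takes $S'=S_1\to S_2$. At each receiver, the slots of the active layers then have the joint distribution of $(\tau_1,\tau_2,\tau_3)$. By~\eqref{eq:active}, all the targets are met. This proves the second main theorem.

\begin{theorem}[{\cite[Theorem~3]{SWSC}}]
\label{thm:hk}
With three layers for $S$, one for $U$, and two each for $T$ and $V$,
\[
\Rr_{1,\MAC}(p)\cap\Rr_{2,\MAC}(p)=\bigcup_{p'\simeq p}\ \bigcup_{\lambda_1=1}^{6}\ \bigcup_{\lambda_2=7}^{12}\bigl[\Rr_1(p',\lambda_1)\cap\Rr_2(p',\lambda_2)\bigr].
\]
\end{theorem}

Only $S$ and $U$ are decoded by both receivers, so Proposition~\ref{pro:swsc} applies. Taking the union over $p$, we conclude that SWSC achieves the Han--Kobayashi inner bound.

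\begin{remark}
Lemmas~\ref{lem:active} and~\ref{lem:delay} do not use the finiteness of the alphabets. The two region identities, with $\Rr^*(p)$ read as the right side of~\eqref{eq:mld}, therefore hold whenever $I(X,W;Y_1)$ and $I(X,W;Y_2)$ are finite. This includes Gaussian channels with power constraints.
\end{remark}

\section{More Senders and Receivers}
\label{sec:networks}

If the number of layers may grow, then the splits need not be tuned at all. Consider independent inputs $Z_1,\ldots,Z_K$ and finitely many receivers, where receiver~$l$ decodes a set $\Dc_l$ of at most $\kappa$ inputs. Give every input the erasure split with $N>\binom{\kappa}{2}$ equal weights, and make every input diagonal: in block $j$, layer $i$ of input $k$ carries $m_k(j-N+i)$. Messages with indices outside $[b-N+1]$ are dummies.

This encoder is the many-layer schedule of~\cite[Section~VI]{SWSC}, which is related to diagonal layering~\cite{Foschini}, coupled transmission~\cite{TS}, and controlled asynchronism~\cite{FK}. Larger networks are treated by other means in~\cite{WS}, and extensions of SWSC to them are discussed in~\cite{WSK}. The point here is that a pigeonhole argument supplies the decoding order; see Appendix~\ref{app:networks}.

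\begin{theorem}
\label{thm:networks}
Let $\gamma=1-\binom{\kappa}{2}/N$. If $(R_k\colon k\in\Dc_l)\in\Rr_\MAC(Z_{\Dc_l};Y_l)$ for every $l$, then the scheme above achieves $\gamma R$ by successive point-to-point decoding in a sliding window of $\kappa(N-1)+1$ blocks.
\end{theorem}

Letting $N\to\infty$ with $\kappa=2$ or $\kappa=3$ gives a second proof that the MLD region and the Han--Kobayashi bound are achievable with point-to-point codes. It does not recover the layer counts of Theorems~\ref{thm:mld} and~\ref{thm:hk}.

\section{Concluding Remarks}
\label{sec:rmk}

The optimality of SWSC rests on two properties of independent inputs: knowing one input helps in decoding another, and the chain rule holds in every order. The shape of the dominant face plays no role. The price is that Lemma~\ref{lem:delay} specifies the split weights as the solution of a maximization, whereas~\cite{SWSC} gives explicit equations for them. For larger networks, it would be interesting to know whether a one-dimensional schedule can close the gap in Theorem~\ref{thm:networks} with a number of layers that depends only on the numbers of senders and receivers.

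\appendices

\section{Proof of Lemma~\ref{lem:active}}
\label{app:active}

Let $\Bc'$ be the set of all inputs whose active layer is in $\Pc$. The pattern of erasures in $\Pc$ is a function of $\Pc$, determines $\Bc'$, and is independent of $(Z_1,\ldots,Z_K,Y)$. Given this pattern, the unerased layers in $\Pc$ consist of $Z_{\Bc'}$ and of unused samples that are independent of $(Z_1,\ldots,Z_K,Y)$. Hence
\[
I(\Pc;Y)=\E f(\Bc'),\qquad\text{where } f(\Sc)=I(Z_\Sc;Y).
\]
The same formula applies to $\Pc\cup\{A\}$. If $A$ is active, then adding it to $\Pc$ changes $\Bc'$ from $\Bc$ to $\Bc\cup\{k\}$, which raises $f$ by $g_k(\Bc)$. Otherwise $\Bc'$ is unchanged. Subtracting the two formulas proves the lemma.

\section{Proof of Lemma~\ref{lem:delay}}
\label{app:delay}

The rates $r_k(\theta)$ are continuous in $\theta$. Raising $\theta_k$ makes $\tau_k$ stochastically larger, so by the monotonicity of $g_j$ it does not raise $r_j(\theta)$ for any $j\ne k$. Consider
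\[
\Theta=\bigl\{\theta\colon\text{for each $k$, either $\theta_k=2^{-k}$ or $r_k(\theta)\le R_k$}\bigr\}.
\]
This set is compact and contains $(2^{-1},\ldots,2^{-K})$. Choose $\theta\in\Theta$ with the largest sum of coordinates, and suppose that $r_k(\theta)<R_k$ for some $k$. Then $\theta_k=1-2^{-k}$, since otherwise a small increase of $\theta_k$ would stay in $\Theta$. So input $k$ always comes after inputs $1,\ldots,k-1$.

Start with $\Sc=\{k\}$ and examine $j=k+1,\ldots,K$ in turn. We maintain two properties: the members of $\Sc$ always come after the other inputs considered so far, and each member $i$ has $r_i(\theta)\le R_i$. If $j$ always comes before all members of $\Sc$, leave it out. Otherwise add it to $\Sc$. In that case $\theta_j\ne2^{-j}$, because this slot precedes every slot of inputs $1,\ldots,j-1$, and so $r_j(\theta)\le R_j$. Moreover, two consecutive slots of input $j$ enclose only one slot of inputs $1,\ldots,j-1$. Therefore $j$, which sometimes follows a member of $\Sc$, cannot also sometimes precede a nonmember.

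At the end, the inputs in $\Sc$ come last in every realization of $(\tau_1,\ldots,\tau_K)$. The chain rule gives
\[
I(Z_\Sc;Y|Z_{\Sc^c})=\sum_{i\in\Sc}r_i(\theta)<\sum_{i\in\Sc}R_i,
\]
which contradicts~\eqref{eq:mac}.

\section{Proof of Theorem~\ref{thm:rs}}
\label{app:rs}

For this channel $I(X;Y_1)=I(W;Y_2)=0$ and $I(W;Y_2|X)=1/2$, while the other five bounds that define $\Rr_{1,\mathrm{SD}}$ and $\Rr_{2,\mathrm{SD}}$ equal~$1$. By~\eqref{eq:mld},
\[
\Rr^*(p)=\{(R_1,R_2)\ge0\colon R_1+R_2\le1,\ R_2\le1/2\}.
\]

Fix rates that satisfy~\eqref{eq:rs}. Let $\Ec$ be any set of layers of $X$, let $\Fc$ be any set of layers of $W$, and write $\rho(\Ec)$ and $\rho(\Fc)$ for their total rates. Let $\Ec'$ consist of $\Ec$ and the layers of $X$ in $d_2$. We apply~\eqref{eq:sum} three times: at receiver~2 to the layers of $W$ outside $\Fc$, given $\Fc$ and all layers of $X$; at receiver~2 to $\Ec'\setminus\Ec$ and all layers of $W$, given $\Ec$; and at receiver~1 to the layers of $X$ outside $\Ec'$, given $\Ec'$ and all layers of $W$. This yields
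\begin{align*}
R_2-\rho(\Fc)&\le\tfrac12H(W|\Fc),\\
R_2+\rho(\Ec')-\rho(\Ec)&\le\tfrac12+\tfrac12H(X|\Ec)-H(X|\Ec'),\\
R_1-\rho(\Ec')&\le H(X|\Ec').
\end{align*}
Rewriting the first inequality and adding the other two, we obtain
\begin{equation}
\label{eq:leak}
I(\Fc;W)\le2\bigl(\rho(\Fc)+\tfrac12-R_2\bigr),\qquad I(\Ec;X)\le2\bigl(\rho(\Ec)+1-R_1-R_2\bigr).
\end{equation}
Taking $\Ec=\Fc=\emptyset$ shows that $(R_1,R_2)\in\Rr^*(p)$.

Let $\delta=1/2-\min\{R_1,R_2\}\ge0$. Suppose that receiver~1 has decoded the sets $\Ec$ and $\Fc$, of total rate $\sigma$. If the next layer $A$ belongs to $X$, then
\[
\rho(A)\le I(A;Y_1|\Ec,\Fc)\le1-H(W|\Fc)=I(\Fc;W).
\]
If it belongs to $W$, then likewise $\rho(A)\le I(\Ec;X)$. In both cases~\eqref{eq:leak} gives $\rho(A)\le2(\sigma+2\delta)$, so $\sigma+2\delta$ at most triples at each step. It starts at $2\delta$, and after at most $s+t$ steps it is at least $R_1+2\delta\ge1/2$. Hence $\delta\ge3^{-(s+t)}/4$.

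\section{Proof of Lemma~\ref{lem:error}}
\label{app:error}

A message of rate zero needs no decoding. For any other message, the decoder looks for the unique value whose codeword on $A_i$ is jointly $\epsilon$-typical with the sequences of $\Pc_i$ and $Y$ in the corresponding block, for all $i\in[d]$. It suffices to bound the probability of the first error, so we may run each step with the true values of the earlier messages.

The true value passes all $d$ tests with probability tending to one, by the law of large numbers. The $d$ codewords of a wrong value are independent of one another and of all transmitted and received sequences. The joint typicality lemma~\cite[Section~2.5]{EK} states that an i.i.d.\ $p(a)$ sequence is jointly $\epsilon$-typical for $p(a,c)$ with a given sequence $c^n$ with probability at most $2^{-n(I(A;C)-\delta(\epsilon))}$, where $\delta(\epsilon)\to0$ as $\epsilon\to0$. Since $I(A_i;Y,\Pc_i)=I(A_i;Y|\Pc_i)$, a wrong value passes all tests with probability at most
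\[
2^{-n\left(\sum_iI(A_i;Y|\Pc_i)-d\delta(\epsilon)\right)}.
\]
For small $\epsilon$, a union bound over the wrong values and the finitely many steps completes the proof.

\section{Proof of Theorem~\ref{thm:networks}}
\label{app:networks}

Fix a receiver, and take complements within the set of inputs that it decodes. It decodes the messages of each input by increasing index. We show that it can always take another step.

For each unfinished input $k$, let $a_k$ be the index of its next message. Sort these inputs by $a_k$, and let $\Sc$ consist of those before the first gap of size at least $N$, or of all of them if there is no such gap. For $k\in\Sc$, layer $i$ carries $m_k(a_k)$ in block $a_k+N-i$. In that block, layer $i'$ of input $k'$ carries the message with index $a_k-i+i'$. This message is known if $k'\in\Sc^c$, and also if $k'\in\Sc$ and $i'-a_{k'}<i-a_k$.

Let $L_k$ be the index of the active layer of $Z_k$. By Lemma~\ref{lem:active}, the bound in Lemma~\ref{lem:error} for the message $m_k(a_k)$ equals
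\[
I_k=\E\,g_k\bigl(\Sc^c\cup\{k'\in\Sc\colon L_{k'}-a_{k'}<L_k-a_k\}\bigr).
\]
The $L_k$ are independent and uniform on $[N]$, so the numbers $L_k-a_k$, $k\in\Sc$, are distinct with probability at least $\gamma$. When they are distinct, the chain rule applies to the terms inside the expectations. These terms are always nonnegative, so
\[
\sum_{k\in\Sc}I_k\ge\gamma\,I(Z_\Sc;Y|Z_{\Sc^c})\ge\gamma\sum_{k\in\Sc}R_k.
\]
Hence $I_k\ge\gamma R_k$ for some $k\in\Sc$, and the receiver decodes $m_k(a_k)$ next.

This defines a fixed decoding order to which Lemma~\ref{lem:error} applies at rates $(1-\epsilon)\gamma R$. If $a$ is the smallest pending index, then $a_k\le a+(\kappa-1)(N-1)$, so the step uses only blocks $a,\ldots,a+\kappa(N-1)$. The dummies cost a fraction $(N-1)/b$ of each rate, which vanishes as $b\to\infty$.

\end{document}
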